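\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{quest}[thm]{PROBLEM}

\newcommand{\tref}[1]{Theorem~\ref{#1}}
\newcommand{\pref}[1]{Proposition~\ref{#1}}
\newcommand{\lref}[1]{Lemma~\ref{#1}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{On highly connected orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the maximal connectivity of a bad $n$-dimensional orbifold is $4\lfloor n/2\rfloor-6$ for $n\geq 6$, and that of a compact one is $n-3$ for $n\geq 5$.
\end{abstract}

\maketitle

\section{Introduction}

An orbifold $X$ is called \emph{$k$-connected} if it is connected and $\pi_i^{orb}(X)=0$ for $1\leq i\leq k$. It is \emph{bad} if it is not covered by a manifold, so a simply connected orbifold is either bad or a manifold. Our orbifolds are smooth, effective and without boundary, unless stated otherwise; see \cite{Davis} for background.

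Answering a question of Davis, Lytchak \cite{Lyt} proved that contractible orbifolds are manifolds. His argument applies to all $(2n-2)$-connected $n$-orbifolds (see \cite[Section 2.2]{LR}). Lange and Radeschi \cite{LR} constructed compact bad $n$-orbifolds which are $(\lfloor n/2\rfloor-1)$-connected. They asked for the maximal connectivity $\kappa(n)$ of a bad $n$-orbifold, and for the maximal connectivity $\kappa_c(n)$ of a compact one. We determine both numbers.

\begin{thm}\label{main}
Let $n\geq 6$ and $q=\lfloor n/2\rfloor$. Every $(4q-5)$-connected $n$-orbifold is a manifold. There is a $(4q-6)$-connected bad $n$-orbifold.
\end{thm}

\begin{thm}\label{compact}
Let $n\geq 5$. Every compact $(n-2)$-connected $n$-orbifold is a manifold. There is a compact $(n-3)$-connected bad $n$-orbifold.
\end{thm}

The proof of \tref{main} also gives upper bounds for $n\leq 5$, which are attained by the examples in \cite[Section 3.1]{LR}. Thus the complete list is
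\[
\begin{array}{c|cccccc}
n & 2&3&4&5& \text{even},\ \geq 6 & \text{odd},\ \geq 7\\ \hline
\kappa(n) &1&1&3&3& 2n-6 & 2n-8\\
\kappa_c(n) &1&1&3&2& n-3 & n-3
\end{array}
\]

These values contradict some statements in the literature. The first theorem of \cite{LR} asserts that $\kappa(n)<2\lfloor n/2\rfloor$, and Proposition 1.2 in the 2011 preprint of \cite{Lyt} asserts that $\kappa(n)<n$. \pref{example} below gives an explicit $6$-connected bad $6$-orbifold, and disproves the first bound for every $n\geq 6$. The argument in the preprint takes a vector bundle over an $n$-connected, but infinite-dimensional, space to be trivial. The argument in \cite{LR} uses the Gysin sequence with untwisted coefficients for the normal bundle of a singular stratum. This bundle need not be orientable; in our $6$-dimensional example the stratum is a M\"obius band.

The second theorem of \cite{LR} relies on the same step. Its odd-dimensional part, $\kappa_c(n)<n-3$ for most odd $n$, is disproved by \tref{compact}. Its even-dimensional part, $\kappa_c(n)<n-2$, is true and is proved here. The examples in \cite{LR} are not affected. We also borrow three ideas from that paper: excluding involutions by Stiefel--Whitney classes (which goes back to \cite{LW}), using the Euler class of a stratum, and applying duality to the complement of the singular set.

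\medskip

Let $X$ be an oriented Riemannian $n$-orbifold, $M$ its oriented orthonormal frame bundle and $G=SO(n)$. The classifying space of $X$ is $\hat X=(M\times EG)/G$, see \cite{Hae}. For $S\subset X$ we denote by $\hat S$ the preimage in $\hat X$ and by $|S|$ the underlying space. Homotopy and (co)homology of $S$ always mean those of $\hat S$. We write $\Gamma_x$ for the local group at $x$ and $V$ for its representation on the tangent space. Strata are connected, and $\Z_p$ is the cyclic group of order $p$. We use two standard facts.

(A) If $T\subset X$ is a closed union of strata of codimension at least $c$, then the pair $(X,X\setminus T)$ is $(c-1)$-connected. This is general position in $M$.

(B) For a subgroup $K\subset\Gamma_x$, the map $BK\to\hat X$ pulls the tangent bundle back to the bundle associated with $V$. If $K$ is abelian of odd order, with non-zero weights $\pm\lambda_1,\dots,\pm\lambda_m\in H^2(K;\Z)$, the total Pontryagin class pulls back to $\prod(1+\lambda_i^2)$. In particular, let $K\cong\Z_p$ and let $V^K$ have codimension $c$. If $p$ is an odd prime, the Pontryagin class of $X$ in $H^{2c}(X;\Z)$ is non-zero. If $p=2$, the Stiefel--Whitney class in $H^c(X;\F_2)$ is non-zero.

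\begin{lem}\label{thom}
Assume that all local groups of $X$ have odd order. Let $S$ be an orientable stratum of codimension $c$, let $x\in S$, and assume that $V^K=V^{\Gamma_x}$ for some $K\subset\Gamma_x$ of prime order. Then $H^c(X;\Z)\neq0$.
\end{lem}

\begin{proof}
A real representation of a group of odd order without fixed vectors has an invariant complex structure, so all strata have even codimension. Hence $T=\bar S\setminus S$ has codimension at least $c+2$, and $H^c(X;\Z)=H^c(X\setminus T;\Z)$ by (A). In $X\setminus T$ the stratum $S$ is closed and has an orientable normal bundle. Its Thom class gives an element of $H^c(X\setminus T;\Z)$. The restriction of this element to $BK$ is the product of the non-zero weights of $K$, which is non-zero.
\end{proof}

All our examples come from the following construction. Killing the generator of the circle by a handle is a classical device from the theory of high-dimensional knots.

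\begin{prop}\label{example}
Let $m\geq1$ and $n\geq 2m+2$. There is a compact $(4m-2)$-connected $n$-orbifold $Q$ with boundary, such that both the interior and the boundary contain singular points and the pair $(Q,\partial Q)$ is $(n-3)$-connected.
\end{prop}

\begin{proof}
Choose a prime $p\equiv1 \pmod{2m}$ and an element $\zeta\in\F_p^*$ of order $2m$, so that $\zeta^m=-1$. Put $\omega=e^{2\pi i/p}$. The group
\[
\Pi=\langle g,t\mid g^p=1,\ tgt^{-1}=g^\zeta\rangle=\Z_p\rtimes\Z
\]
acts orthogonally on $\C^m$ by
\begin{align*}
g(z_0,\dots,z_{m-1})&=(\omega z_0,\omega^{\zeta}z_1,\dots,\omega^{\zeta^{m-1}}z_{m-1}),\\
t(z_0,\dots,z_{m-1})&=(z_1,\dots,z_{m-1},\bar z_0).
\end{align*}
Extend the action to $\R^{n-1}=\C^m\oplus\R^{n-1-2m}$, letting $g$ act trivially and $t$ by a reflection on the second summand. Let $\Pi$ act on $\R$ with $g$ trivial and $t$ a translation. The diagonal action on $D^{n-1}\times\R$ is proper, effective and orientation preserving. The quotient $Q_0$ is a compact oriented orbifold, with classifying space $B\Pi$ and with singular points in the interior and on the boundary.

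The group $H_j(\Z_p;\Z)$ vanishes for even $j>0$. On $H_{2j-1}(\Z_p;\Z)=\Z_p$ the element $t$ acts as multiplication by $\zeta^j$, which is different from $1$ for $0<j<2m$. By the Wang sequence, $H_1(\Pi;\Z)=\Z$ is generated by $t$, and $H_i(\Pi;\Z)=0$ for $2\leq i\leq 4m-2$.

The singular set has codimension $2m\geq2$ in $\partial Q_0$, so $t$ is represented by an embedded circle in the regular part of $\partial Q_0$. Its normal bundle is trivial. Let $Q$ be obtained from $Q_0$ by attaching a $2$-handle along this circle. Then $\hat Q$ is homotopy equivalent to $B\Pi$ with a $2$-cell attached along $t$. Since $\zeta\neq1$, the element $t$ normally generates $\Pi$. Thus $\hat Q$ is simply connected, and it is $(4m-2)$-connected by the Hurewicz theorem.

The classifying spaces of $(Q_0,\partial Q_0)$ form a $(D^{n-1},S^{n-2})$-bundle over $B\Pi$. So this pair is $(n-2)$-connected, and the same holds for $(Q,T)$, where $T$ is the union of $\partial Q_0$ and the handle. Up to homotopy, $T$ arises from $\partial Q$ by attaching an $(n-2)$-cell. Hence $(Q,\partial Q)$ is $(n-3)$-connected.
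\end{proof}

For instance, $m=2$, $p=5$, $\zeta=2$, $n=6$ gives the $6$-connected example mentioned above.

\begin{proof}[Proof of \tref{main}]
For the example, take the interior of $Q$ with $m=q-1$.

For the upper bound, let $n\geq2$ and $q=\lfloor n/2\rfloor$. We claim that a $2q$-connected $n$-orbifold $X$ with $H^i(X;\Z)=0$ for $1\leq i\leq 4q-4$ is a manifold. Since $X$ is orientable, the fixed space of any element of a local group has even codimension, which is at most $2q$. By (B) there are no involutions, so all local groups have odd order. Suppose that $\Gamma_x$ contains a subgroup $K$ of prime order. By (B) again, $V^K$ has codimension greater than $2q-2$, hence equal to $2q$. As $V^{\Gamma_x}\subset V^K$ has even codimension, the two spaces coincide. The stratum of $x$ has dimension at most one and is therefore orientable. \lref{thom} gives $H^{2q}(X;\Z)\neq0$, a contradiction.

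For $q\leq 2$ the claim says that $\kappa(n)<2q$. If $q\geq3$ and $X$ is $(4q-5)$-connected, then $H_{4q-4}(X;\Z)$ is a torsion group, because $4q-4>n$. Hence $H^{4q-4}(X;\Z)=0$ and the claim applies.
\end{proof}

\section{Compact orbifolds}

We turn to \tref{compact}. For the example, take $Q$ of dimension $n+1$ with $m=\lfloor (n-1)/2\rfloor$. Since $4m-2\geq n-3$, its boundary is $(n-3)$-connected.

From now on let $n\geq5$, and let $X$ be a compact $(n-2)$-connected $n$-orbifold which is not a manifold. We will derive a contradiction. Let $p$ be the smallest prime dividing the order of some local group, and put $\omega=e^{2\pi i/p}$. By rational Poincar\'e duality $H_{n-1}(X;\Q)=0$. Therefore
\begin{equation}\label{van}
\begin{aligned}
H^i(X;\Z)&=0 \quad\text{for } 1\leq i\leq n-1,\\
H^i(X;\F_p)&=0 \quad\text{for } 1\leq i\leq n-2.
\end{aligned}
\end{equation}

Let $\Sigma$ be the closed set of points $x$ for which $p$ divides $|\Gamma_x|$, and put $W=X\setminus\Sigma$. The \emph{rank} of $x$ is the largest $r$ such that $\Gamma_x$ contains $\Z_p^r$. Let $\Bbbk$ be $\F_p$ or the localization $\Z_{(p)}$. The orders of the local groups in $W$ are invertible in $\Bbbk$. So $|W|$ is an oriented $\Bbbk$-homology manifold with the same homology as $\hat W$, and
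\begin{equation}\label{dual}
H^i(X,\Sigma;\Bbbk)\cong H^i_c(|W|;\Bbbk)\cong H_{n-i}(W;\Bbbk).
\end{equation}

\begin{lem}\label{large}
We have $p>n/2$.
\end{lem}

\begin{proof}
Suppose that $p\leq n/2$.

\emph{Step 1: $\dim\Sigma\leq2$.} If $p=2$, then by (B) and \eqref{van} the fixed space of every involution has codimension at least $n-1$. Thus $\dim\Sigma\leq1$. Moreover, all points of $\Sigma$ have rank one, since the three codimensions belonging to a group $\Z_2^2$ add up to at most $2n<3(n-1)$.

Let $p$ be odd and let $K\subset\Gamma_x$ have order $p$. Denote by $n_a=n_{p-a}$ the multiplicity of the eigenvalue $\omega^a$ of a generator of $K$ on $V\otimes\C$, for $0<a<p$. By \eqref{van} and obstruction theory, the complexified tangent bundle is stably trivial on the $(n-1)$-skeleton of $\hat X$. The complex $K$-theory of the standard $2k$-skeleton of $B\Z_p$ is $\Z[L]/(L^p-1,(L-1)^{k+1})$, where $L$ is the standard line bundle \cite{Kambe}. Taking $k=\lfloor (n-1)/2\rfloor$ and substituting $\omega$ for $L$, we get
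\[
\alpha:=\sum_{a=1}^{p-1}n_a(\omega^a-1)\in\mathfrak p^{\lceil n/2\rceil},
\qquad\text{where }\mathfrak p=(\omega-1)\subset\Z[\omega].
\]
Let $p^e$ be the largest power of $p$ dividing all $n_a$. The elements $\omega^a-1$ form a $\Z$-basis of $\mathfrak p$, and $\mathfrak p^{p-1}=(p)$. Hence $\alpha\notin\mathfrak p^{(e+1)(p-1)+1}$, and
\[
\max(p,p^e)\leq n/2\leq (e+1)(p-1).
\]
This forces $e=1$ and $n<4p$. So exactly one pair $n_a=n_{p-a}$ is non-zero, and it equals $p$. Then $\alpha=p(\omega^a+\omega^{-a}-2)$ has valuation $p+1$, whence $n\leq2p+2$. We have shown:
\begin{equation}\label{scalar}
\begin{gathered}
\dim V^K=n-2p\leq 2,\\
\text{and the non-zero weights of $K$ agree up to sign.}
\end{gathered}
\end{equation}

\emph{Step 2: the cohomology of $\Sigma$.} By (A), $H_j(W;\Z)=0$ for $1\leq j\leq n-4$. Now \eqref{van} and \eqref{dual} give $H^i(\Sigma;\Z_{(p)})=0$ for $3\leq i\leq n-2$. The same holds for $i=n-1$, since this group is torsion and embeds into $H_0(W;\Z_{(p)})$.

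The Leray spectral sequence of $\hat\Sigma\to|\Sigma|$ has $E_2^{a,b}=H^a(|\Sigma|;\cH^b)$. Here the sheaf $\cH^b$ has stalks $H^b(\Gamma_x;\Z_{(p)})$, and passing to a nearby point is restriction to a subgroup. As $\dim\Sigma\leq2$, we conclude:
\begin{equation}\label{sections}
\text{if } 3\leq b\leq n-1\text{ and } E_2^{2,b-1}=0,\text{ then } H^0(|\Sigma|;\cH^b)=0 .
\end{equation}

\emph{Step 3: some point has rank at least two.} Otherwise, for $x\in\Sigma$, a Sylow $p$-subgroup $P_x$ of $\Gamma_x$ is cyclic or generalized quaternion. Then $\cH^3=0$, and $H^4(\Gamma_x;\Z_{(p)})$ is cyclic of order $|P_x|$. For $p=2$ this holds because the $2$-period of $\Gamma_x$ divides $4$, see \cite{Swan}. For odd $p$ it holds because $p$ is the smallest prime, so that $\Gamma_x$ has a normal $p$-complement by Burnside's theorem.

This cyclic group has a canonical element $\sigma_x$ of order $p$. For $p=2$ there is only one. For odd $p$ take $(|P_x|/p)\lambda^2$, where $\lambda$ is any character of $P_x$ extending one of the two weights in \eqref{scalar}. Restriction to a nearby local group preserves this element if the Sylow subgroup stays the same, and kills it if the Sylow subgroup gets smaller. Thus we obtain a non-zero section of $\cH^4$ by taking $\sigma_x$ where $|P_x|$ is maximal and $0$ elsewhere. This contradicts \eqref{sections}.

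\emph{Step 4: rank at least two is impossible.} Let $A\cong\Z_p^2$ lie in $\Gamma_x$. By Step 1, $p$ is odd. Write $V=V^A\oplus\bigoplus V_K$, where $K$ runs over the $p+1$ subgroups of order $p$ and $V^K=V^A\oplus V_K$. By \eqref{scalar}, all $V_K$ are planes, $V^A=0$ and $n=2p+2$. In particular, there are only finitely many such points $x$, and $\Gamma_x$ contains no $\Z_p^3$. Let $\pm\lambda_0,\dots,\pm\lambda_p$ be the weights of $A$. Applying \eqref{scalar} to the kernels of $\lambda_0$ and $\lambda_1$, we see that each remaining weight is of the form $\pm\lambda_0\pm\lambda_1$. Hence $p=3$ and $n=8$.

We claim that a Sylow $3$-subgroup $P$ of $\Gamma_x$ is abelian. Being non-cyclic of odd order, $P$ has a normal subgroup $A\cong\Z_3^2$ \cite[Theorem 5.4.10]{Gor}, and it permutes the four planes $V_K$. If it preserves each of them, it is abelian. Otherwise let $g\in P$ be any element which permutes three of the planes cyclically. Suppose that $g$ has order $3^k\geq9$. Then its weights are
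\[
a,\quad a+3^{k-1},\quad a+2\cdot3^{k-1},\quad b \pmod{3^k},
\]
and $3\nmid a$ by \eqref{scalar}. The sum of their squares is $3a^2+b^2\not\equiv0\pmod 9$. By (B) the first Pontryagin class of $X$ is non-zero, contrary to \eqref{van}. So every such $g$ has order $3$. Multiplying $g$ by an element of $A$, we can make it act trivially on the fourth plane. Then its fixed space has dimension $4$, contrary to \eqref{scalar}. This proves the claim.

The normalizer of $P$ modulo its centralizer has order prime to $6$ and embeds into $GL_2(\F_3)$, so it is trivial. By Burnside's theorem and the K\"unneth formula, $H^5(\Gamma_x;\Z_{(3)})=H^5(P;\Z)\neq0$. The sheaf $\cH^5$ vanishes at points of rank one. Hence it has finite support and a non-zero section.

On the other hand, the strata of $\Sigma$ are points and surfaces. Each surface $S$ is non-orientable by \lref{thom} and \eqref{van}. On $S$ the sheaf $\cH^4$ is locally constant, and its stalk is a cyclic $3$-group with the canonical element $\sigma_x$ of order $3$. So its monodromy is congruent to $1$ modulo $3$, and $H^2_c(|S|;\cH^4)=0$ by Poincar\'e duality. Thus $E_2^{2,4}=0$, contradicting \eqref{sections}.
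\end{proof}

\begin{lem}\label{local}
All local groups are abelian of odd order. If $K\subset\Gamma_x$ has order $p$, then $V^K$ has codimension at least $4$. If $A\subset\Gamma_x$ is isomorphic to $\Z_p^2$, then $V^A=0$. Consequently, all points have rank at most two, and only finitely many have rank two.
\end{lem}

\begin{proof}
The order of $\Gamma_x$ is odd, so $V/V^{\Gamma_x}$ is a complex representation of dimension at most $n/2<p$. The degrees of its irreducible summands divide $|\Gamma_x|$, and thus equal $1$. Hence $\Gamma_x$ is abelian. The second statement follows from (B) and \eqref{van}.

Let $\pm\lambda_1,\dots,\pm\lambda_m$ be the non-zero weights of $A$, with multiplicities, viewed as linear forms on $A$. They lie on $t\geq2$ lines. Put $J=\lfloor(n-1)/4\rfloor$. By (B), \eqref{van} and Newton's identities,
\[
\textstyle\sum_i\lambda_i^{2j}=0\quad\text{for } 1\leq j\leq J.
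\]
Since $4J+4\geq n$, it suffices to show that $m\geq 2J+2$. This is clear if $t\geq2J+2$. Otherwise $u=\lfloor t/2\rfloor$ satisfies $1\leq u\leq J$. For $u\leq j\leq J$ we have $t\leq 2j+1$ and $2j<p$, so the $2j$-th powers of $t$ pairwise non-proportional linear forms are linearly independent. Hence these $J-u+1$ consecutive power sums vanish on each line separately. All multiplicities are smaller than $p$. By the Vandermonde determinant, each line carries at least $J-u+2$ of the $\lambda_i$. Thus $m\geq 2u(J+2-u)\geq2J+2$.

Finally, in a group $\Z_p^3$ the kernel of a weight would be a group $\Z_p^2$ with a non-zero fixed vector.
\end{proof}

We now separate the branches of $\Sigma$. Let $Y$ consist of the pairs $(x,K)$, where $K\subset\Gamma_x$ has order $p$, and where we require $V^K\neq0$ if $x$ has rank two. This is a compact non-effective orbifold with charts $V^K/\Gamma_x$, whose components have dimension at most $n-4$. Let $D\subset Y$ be the finite set lying over the points of rank two. The projection $Y\to\Sigma$ is onto, and it identifies $Y\setminus D$ with the set of points of rank one. The groups $K$ form a local system $\cK$ of $\F_p$-lines on $Y$. It becomes trivial on the covering $Y^*\to Y$ which consists of the pairs $(x,g)$ with $g$ a generator of $K$. The deck group is $\F_p^*$.

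On $Y^*$ the complexified tangent bundle of $X$ splits into eigenbundles $T_a$, on which $g$ acts by $\omega^a$. The normal bundle of $Y^*$ is isomorphic to $\bigoplus_{0<a<p/2}T_a$, so it is oriented. Its rank $c$ is even and less than $2p$, hence invertible modulo $p$. The class
\[
y=c^{-1}\sum_{a=1}^{p-1}a^{-1}c_1(T_a)\in H^2(Y^*;\F_p)
\]
restricts to the standard generator of $H^2(\langle g\rangle;\F_p)$ at every point. The deck transformation $g\mapsto g^k$ multiplies it by $k^{-1}$. We may therefore regard $y$ as an element of $H^2(Y;\cK)$. From now on, unspecified coefficients are $\F_p$.

The next lemma is Duflot's theorem \cite{Duf} in our setting, with the proof of Broto and Henn \cite{BH}.

\begin{lem}\label{duflot}
Let $e$ be a class of even degree on $Y^*$ which restricts non-trivially to $B\langle g\rangle$ at every point $(x,g)$. Then multiplication by $e$ is injective on $H^*(Y^*)$, on $H^*(Y^*,D^*)$ and on $H^*(Y^*\setminus D^*)$, where $D^*$ is the preimage of $D$.
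\end{lem}

\begin{proof}
The orbifold $Y^*$ is a union of components of quotients $M^g/C(g)$, where $C(g)$ is the centralizer in $G$. Multiplication $C(g)\times\langle g\rangle\to C(g)$ induces a map $\mu:\hat Y^*\times B\Z_p\to\hat Y^*$. It preserves the subspaces in question and is the identity on the first factor. If $H$ is one of the three modules, $\mu^*:H\to H\otimes H^*(\Z_p)$ is therefore injective. Filter the target by the degree in $H$. On each component, the lowest term of $\mu^*e$ is a non-zero class of even degree in $H^*(\Z_p)$, which is not a zero divisor. So for $u\neq0$ the lowest term of $\mu^*(eu)$ is non-zero.
\end{proof}

The deck group has order prime to $p$. Hence cohomology with coefficients in $\F_p$, in $\cK^{\pm1}$, or in the orientation system of the normal bundle embeds into the cohomology of the covering. The lemma thus applies to $y$ and to the twisted Euler class of the normal bundle.

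\begin{lem}\label{acyclic}
We have $H^i(\Sigma)=0$ for $1\leq i\leq n-2$. The system $\cK$ is non-trivial on every component of $Y$ of dimension at least two.
\end{lem}

\begin{proof}
Let $X'$ be the complement of the points of rank two. By (A), $H^i(X')=0$ for $1\leq i\leq n-2$. In $X'$ the set $Y\setminus D$ is a closed suborbifold with complement $W$. Let $F$ run over its components, let $c_F$ be the codimension and let $o$ be the orientation system of the normal bundle. Consider the long exact sequence
\[
\cdots\to\bigoplus_F H^{i-c_F}(F;o)\to H^i(X')\to H^i(W)\to\cdots .
\]
The first map, followed by restriction to $Y\setminus D$, is multiplication by the Euler class. By \lref{duflot} it is injective in all degrees, and so the second map is surjective. Thus $H^i(W)=0$ for $1\leq i\leq n-2$, and the first statement follows from \eqref{van} and \eqref{dual}. Injectivity also gives $H^0(F;o)=0$ if $c_F\leq n-2$. A trivialization of $\cK$ over such an $F$ would orient the normal bundle, which is impossible.
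\end{proof}

We replace $\Sigma$ by one of its connected components, and $Y$ and $D$ by their parts lying over it. Put
\[
R^i=H^i(Y,D)\big/\,y\cdot H^{i-2}(Y,D;\cK^{-1}).
\]

\begin{lem}\label{euler}
We have $R^i=0$ for $i>n-3$, and $\sum_i(-1)^i\dim R^i=0$.
\end{lem}

\begin{proof}
Multiplication by $y$ is injective. So $R^*$ is the cohomology of the mapping cone of the cup product with a cocycle representing $y$. Choose a triangulation of $|Y|$ compatible with the strata, and filter this cone by the skeleta. An open simplex $\sigma$ outside $D$ contributes the cone of multiplication by $y$ on $H^*(\Gamma_\sigma)$, shifted by $\dim\sigma$. The group $\Gamma_\sigma$ is abelian with a non-trivial cyclic Sylow $p$-subgroup. Therefore $H^*(\Gamma_\sigma)=\Lambda(x)\otimes\F_p[y]$ with $x$ of degree one. The contribution of $\sigma$ is one copy of $\F_p$ in each of the degrees $\dim\sigma$ and $\dim\sigma+1\leq n-3$. Both claims follow.
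\end{proof}

\begin{proof}[Proof of \tref{compact}]
If $D$ is empty, then $Y=\Sigma$. By \lref{acyclic}, $R^0=\F_p$ and $R^i=0$ for $1\leq i\leq n-3$. This contradicts \lref{euler}.

So assume that $\Sigma$ contains $s\geq1$ points $v$ of rank two. By \lref{local}, $n$ is even. Every component of $Y$ meets $D$ and has positive even dimension. For $h=(v,K)\in D$ write $K_h=K$ and $\Gamma_h=\Gamma_v$, and let $P_v$ be the Sylow $p$-subgroup of $\Gamma_v$. Since $\cK$ is non-trivial on the component of $h$, a generator of $K_h$ is conjugate in the fundamental group of this component to a different power of itself. Consequently,
\begin{equation}\label{dies}
K_h\to H_1(Y;\Z_{(p)})\quad\text{and}\quad H^2(Y)\to H^2(K_h)\quad\text{are zero.}
\end{equation}

\emph{Step 1: the branches form a tree.} The space $\hat\Sigma$ is the homotopy pushout of
\[
\hat Y\longleftarrow\coprod_hB\Gamma_h\longrightarrow\coprod_vB\Gamma_v .
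\]
By \lref{acyclic} and finite generation, $H_i(\Sigma;\Z_{(p)})=0$ for $1\leq i\leq n-2$. By Mayer--Vietoris, the map
\[
\bigoplus_hH_1(\Gamma_h;\Z_{(p)})\to H_1(Y;\Z_{(p)})\oplus\bigoplus_vP_v
\]
is an isomorphism. In view of \eqref{dies}, the subgroups $K_h$ with $h$ over a given $v$ are independent in $P_v$. So there are at most two of them. There are at least two, since their fixed spaces span $V$. We denote the two points over $v$ by $h$ and $\bar h$.

Form the graph whose vertices are the components of $Y$ and whose edges are the points $v$. It is connected, and its first homology is a quotient of that of $\Sigma$. Hence it is a tree, and $Y$ has $s+1$ components.

Order each pair $h,\bar h$ and take the difference of the two maps induced at $h$ and $\bar h$. The Mayer--Vietoris sequences then give an isomorphism
\[
\varphi:\bigoplus_vP_v\to H_1(Y;\Z_{(p)}),
\]
and they show that
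\begin{equation}\label{diff}
H^i(Y)\to\bigoplus_vH^i(\Gamma_v),\qquad u\mapsto(u|_h-u|_{\bar h})_v,
\end{equation}
is bijective for $1\leq i\leq n-3$ and injective for $i=n-2$. In particular, $H^i(Y)\to H^i(D)$ is injective for $0\leq i\leq n-2$.

\emph{Step 2: $H^1(Y)\to H^1(\Gamma_h)$ is non-zero for every $h$.} Otherwise the map induced at $h$ sends $P_v$ into $pH_1(Y;\Z_{(p)})$. Cutting the tree at $v$ decomposes $Y$ into $Y'\ni h$ and $Y''\ni\bar h$, containing $s'$ and $s''$ edges, where $s'+s''+1=s$. Modulo $p$, the isomorphism $\varphi$ sends $P_v$ and the groups of the $s''$ edges of $Y''$ into the homology of $Y''$. So the finite group $H_1(Y'';\Z_{(p)})$ has rank at least $2s''+2$. For each of the $2s'+1$ points $k\in D\cap Y'$, the map $\varphi$ sends $K_{\bar k}$ into $H_1(Y';\Z_{(p)})$, by \eqref{dies}. These subgroups are independent, so this group has rank at least $2s'+1$. The total is at least $2s+1$, whereas the source of $\varphi$ has rank $2s$. This is a contradiction.

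\emph{Step 3: a description of $R$.} Trivialize $\cK$ over $D$. Put $N=H^*(D)/yH^*(D)$, and let $I\subset N$ be the image of the ring $H^*(Y)$. Let $0\leq i\leq n-4$. By Step 1, the connecting map identifies $H^{i+1}(Y,D)$ with the cokernel of $H^i(Y)\to H^i(D)$. The restriction $H^{i-1}(Y;\cK^{-1})\to H^{i-1}(D)$ is injective as well, because multiplication by $y$ embeds its source into $H^{i+1}(Y)$. Hence the connecting map $H^{i-2}(D)\to H^{i-1}(Y,D;\cK^{-1})$ is onto. It follows that $R^{i+1}\cong N^i/I^i$. Moreover $R^0=0$. Writing $r_i=\dim N^i/I^i$, we get from \lref{euler}
\begin{equation}\label{sum}
r_0-r_1+r_2-\dots+r_{n-4}=0 .
\end{equation}

\emph{Step 4: estimating the terms.} The ring $H^*(\Gamma_h)$ is the tensor product of an exterior algebra $\Lambda(x_1,x_2)$ and a polynomial ring on two generators of degree two. A class of degree two vanishes on both $K_h$ and $K_{\bar h}$ if and only if it is a multiple of $x_1x_2$.

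Given $h$ over $v$, use \eqref{diff} to choose $u_h\in H^2(Y)$ whose image is zero at all $v'\neq v$, and at $v$ is zero on $K_h$ and non-zero on $K_{\bar h}$. By \eqref{dies}, the class $z_h=u_h|_h$ is zero on $K_h$ and non-zero on $K_{\bar h}$. At all other points of $D$ the class $u_h$ restricts to a multiple of $x_1x_2$. Since $y$ is non-zero on $K_h$, we obtain
\[
N=\bigoplus_{h\in D}\Lambda(x_1,x_2)\otimes\F_p[z_h].
\]
For $j\geq2$ the element $z_h^j$ is the image of $u_h^j$, so it lies in $I$.

We have $\dim N^0=2s$ and $\dim N^1=\dim N^2=4s$. The spaces $H^0(Y)$, $H^1(Y)$ and $H^2(Y)$ have dimensions $s+1$, $2s$ and $3s$ by Step 1. They embed into $N$. For $H^2(Y)$ this follows from \eqref{dies}: if $u|_h$ is a multiple of $y$, then $u|_h=0$. Therefore
\[
r_0-r_1+r_2=(s-1)-2s+s=-1 .
\]

Extending the coefficient field does not change the numbers $r_i$. After such an extension, Step 2 provides a class $\xi\in H^1(Y)$ with $\xi|_h\neq0$ for all $h$. Let $j\geq2$. The space $N^{2j}$ is spanned by the elements $z_h^j\in I$ and the elements $x_1x_2z_h^{j-1}\in\xi N^{2j-1}$. So multiplication by $\xi$ maps $N^{2j-1}/I^{2j-1}$ onto $N^{2j}/I^{2j}$, and $r_{2j}\leq r_{2j-1}$. Since $n$ is even, the left side of \eqref{sum} is at most $-1$. This contradiction finishes the proof.
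\end{proof}

Both upper bounds depend on characteristic classes of the tangent bundle. They do not address the non-smooth orbifolds about which Lytchak asks in \cite{Lyt}, and we close with the corresponding question.

\begin{quest}
Are the bounds of \tref{main} and \tref{compact} valid for topological orbifolds?
\end{quest}

\begin{thebibliography}{Kam66}

\bibitem[BH93]{BH}
C.~Broto and H.-W.~Henn.
\newblock Some remarks on central elementary abelian $p$-subgroups and cohomology of classifying spaces.
\newblock {\em Quart. J. Math. Oxford}, 44:155--163, 1993.

\bibitem[Dav11]{Davis}
M.~Davis.
\newblock Lectures on orbifolds and reflection groups.
\newblock In {\em Transformation groups and moduli spaces of curves}, Adv. Lect. Math. 16, pages 63--93. International Press, 2011.

\bibitem[Duf81]{Duf}
J.~Duflot.
\newblock Depth and equivariant cohomology.
\newblock {\em Comment. Math. Helv.}, 56:627--637, 1981.

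\bibitem[Gor80]{Gor}
D.~Gorenstein.
\newblock {\em Finite groups}.
\newblock Chelsea, second edition, 1980.

\bibitem[Hae84]{Hae}
A.~Haefliger.
\newblock Groupo\"{\i}des d'holonomie et classifiants.
\newblock {\em Ast\'erisque}, 116:70--97, 1984.

\bibitem[Kam66]{Kambe}
T.~Kambe.
\newblock The structure of $K_\Lambda$-rings of the lens space and their applications.
\newblock {\em J. Math. Soc. Japan}, 18:135--146, 1966.

\bibitem[LR23]{LR}
C.~Lange and M.~Radeschi.
\newblock How highly connected can an orbifold be?
\newblock {\em Rev. Mat. Iberoam.}, 39:2171--2186, 2023.
\newblock Statements and proofs are cited from arXiv:2112.14634.

\bibitem[Lyt13]{Lyt}
A.~Lytchak.
\newblock On contractible orbifolds.
\newblock {\em Proc. Amer. Math. Soc.}, 141:3303--3304, 2013.
\newblock Preprint of 2011: arXiv:1110.0590.

\bibitem[LW16]{LW}
A.~Lytchak and B.~Wilking.
\newblock Riemannian foliations of spheres.
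\newblock {\em Geom. Topol.}, 20:1257--1274, 2016.

\bibitem[Swa60]{Swan}
R.~G.~Swan.
\newblock The $p$-period of a finite group.
\newblock {\em Illinois J. Math.}, 4:341--346, 1960.

\end{thebibliography}

\end{document}
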